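\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\kk{{\Bbbk}}
\def\Ga{{\mathbb G}_{\rm a}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
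\sloppy

\title[Flexible models in arbitrary degree]{Pfister suspensions and quadric bundles:\\ flexible models in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety is birationally stably flexible if it is stably birational to a smooth affine variety whose tangent sheaf is generated by locally nilpotent vector fields. Over an algebraically closed field such a model carries an infinitely transitive group of automorphisms, and Bogomolov, Karzhemanov and Kuyumzhiyan conjectured that every unirational variety has one. We construct such models for three classes of varieties with equations of unbounded degree. The first consists of suspensions $\pi(w)=f$, where $\pi$ is a Pfister form of large dimension over any field of characteristic zero. The second consists of the quadric bundles of $n$-fold Pfister forms in $n$ variables, up to a degree exponential in $n$. These are therefore unirational, and some of them are not stably rational. The third consists of real hypersurfaces of bidegree $(d,2)$ whose quadric fibers have large dimension.
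\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\kk$ has characteristic zero. It need not be algebraically closed. Varieties are geometrically integral, and quadratic forms over fields are non-degenerate, except in Lemma~\ref{tverberg} and its application. We abbreviate ``locally nilpotent derivation'' to LND. For an affine variety $Y$, the group generated by the automorphisms $\exp\partial$, where $\partial$ is an LND of $\kk[Y]$, is denoted by $\SAut(Y)$.

\begin{definition}
A smooth affine variety $Y$ is \emph{flexible} if the LNDs of $\kk[Y]$ generate its tangent sheaf. A variety $X$ is \emph{birationally stably flexible} if $X\times\AA^m$ is birational to a smooth flexible affine variety for some $m$.
\end{definition}

A group acts \emph{infinitely transitively} on a set if, for every $m$, it acts transitively on $m$-tuples of distinct points. Suppose for the moment that $\kk$ is algebraically closed. Arzhantsev, Kuyumzhiyan and Zaidenberg~\cite{AKZ} introduced flexibility. They proved it, together with the infinite transitivity of $\SAut$ on the smooth locus, for normal cones over flag varieties, for non-degenerate affine toric varieties of dimension at least two, and for suspensions $uv=f$ over varieties that have both properties. The case of suspensions over $\AA^n$ goes back to~\cite{KZ}, and real suspensions were studied further in~\cite{KM}. In dimension at least two the two properties are equivalent, and they imply unirationality~\cite{AFKKZ}. The main open problem is the following converse.

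\begin{conjecture}[{\cite[Conjecture 1.4]{BKK}}]\label{bkk}
Over an algebraically closed field, every unirational variety is birationally stably flexible.
\end{conjecture}

In~\cite{BKK} the model is allowed to be singular. This makes no difference, see Step~3 in the proof of Proposition~\ref{criterion}. The conjecture is verified there for finite quotients of projective spaces, smooth cubics, quartics with a double line, and smooth intersections of three quadrics in $\PP^6$; see also~\cite[\S 2]{Za}. These cases rest either on a linear group action or on equations of very small degree. Even the weaker assertion that a unirational variety admits a rational spray is open~\cite{KuMi}; recent progress on sprays, such as~\cite{DKZ}, also concerns small degrees.

The suspensions $uv=f$ are flexible whatever the degree of $f$, but they are birational to cylinders over their bases. We replace the hyperbolic plane $uv$ by an arbitrary Pfister form, which changes the birational class.

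\begin{definition}
For nonzero elements $a_1,\ldots,a_m$ of a field, the $m$-fold \emph{Pfister form} is the form
$$
\pf{a_1,\ldots,a_m}=\langle 1,-a_1\rangle\otimes\ldots\otimes\langle 1,-a_m\rangle
$$
of dimension $2^m$. A \emph{Pfister suspension} over a variety $Y$ is a variety given birationally by an equation $\pi(w)=f(y)$, where $\pi$ is a Pfister form over $\kk$ with $\dim\pi\ge 2$, and $f\in\kk(Y)^*$. A \emph{Pfister bundle} over $Y$ is a variety over $Y$ whose generic fiber is the projective quadric of a Pfister form over $\kk(Y)$.
\end{definition}

We prove the following.

\begin{theorem}\label{main}
The following varieties are birationally stably flexible.
\begin{enumerate}
\item The Pfister suspensions $\pi(w)=f(x_1,\ldots,x_n)$, where $f\ne0$ is a polynomial of degree at most $\dim\pi$ in each variable. More generally, given a birationally stably flexible variety $Y$ and $f\in\kk(Y)^*$, all Pfister suspensions $\pi(w)=f(y)$ with $\dim\pi$ large enough.
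\item For $\kk$ algebraically closed and $n\ge 2$, the Pfister bundles over $\AA^n$ defined by $\pf{a_1,\ldots,a_n}$, where $a_1,\ldots,a_n$ are any nonzero polynomials whose product has degree at most $2^{(n-1)/2}$ in each variable.
\item For $\kk=\RR$ and $N$ large enough in terms of $n$ and $d$, all hypersurfaces of bidegree $(d,2)$ in $\PP^n\times\PP^N$ with smooth generic fiber over $\PP^n$.
\end{enumerate}
\end{theorem}

Part $(i)$ is proved in Section~$i$.

Part 2 gives new cases of Conjecture~\ref{bkk}. The polynomials $a_i$ may be general of any degree up to $2^{(n-1)/2}/n$. By the Tsen--Lang theorem, $n$ is the largest number of slots for which a Pfister form in $n$ variables can be anisotropic. Unirationality is not assumed in part 2. It follows from the theorem, and we do not know of an earlier proof in this generality. Pfister bundles are the source of the unirational, stably irrational varieties of Colliot-Th\'el\`ene and Ojanguren~\cite{CTO}. Following their method, we show in Proposition~\ref{irr} that over $\CC$ the class in part 2 contains stably irrational varieties for every $n\ge6$. Our construction also applies to quadric bundles used by Schreieder~\cite{Sch} in his work on hypersurfaces, see Example~\ref{sch}.

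Over $\RR$, parts 1 and 3 cover varieties with compact real locus having arbitrarily many components. The flexible model can be chosen so that its special automorphism group is infinitely transitive on each component of its real locus (Proposition~\ref{trans}).

Conjecture~\ref{bkk} itself is not settled here. In particular, we obtain nothing for smooth hypersurfaces, or for conic bundles with discriminant of large degree. The latter are the case $n=2$ of part 2 without the degree bound. Some of them are expected not to be unirational, see~\cite{DJR}, so some bound on the degree is presumably necessary.

The main tool is a correspondence $Z$ between two copies of the line, whose function field is purely transcendental over each copy, and over which the two pullbacks of the quadric bundle become isomorphic. It is modelled on the universal torsors of conic bundles of Colliot-Th\'el\`ene and Sansuc~\cite{CTS}. Once the Pfister form is large, the equations of $Z$ become linear. In part 2 no constant Pfister form is given, and we find one by a linkage argument. The passage from such correspondences to flexible models is due to~\cite{BKK}. We prove the version that we need, over an arbitrary field and with a smooth model.

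\section{Pfister suspensions}

This section proves part 1 of Theorem~\ref{main}, which we restate.

\begin{theorem}\label{susp}
Let $Y$ be birationally stably flexible, and let $f\in\kk(Y)^*$. There is an integer $d\ge2$ such that the suspension $\pi(w)=f(y)$ is birationally stably flexible for every Pfister form $\pi$ over $\kk$ with $\dim\pi\ge d$. If $Y=\AA^n$ and $f$ is a polynomial, one can take any $d\ge 2$ that bounds the degree of $f$ in each variable.
\end{theorem}

The preparatory results in Subsections 1.1 and 1.2 are used in all three sections.

\subsection{Rulings and flexible models}
We first recall how flexibility leads to infinite transitivity. After multiplication by a line the argument is short; compare~\cite{AKZ} and~\cite{AFKKZ}.

\begin{proposition}\label{trans}
Let $Y$ be a smooth flexible affine variety of positive dimension, and let $Y'=Y\times\AA^1$. If $\kk$ is algebraically closed, then $\SAut(Y')$ is infinitely transitive on $Y'(\kk)$. If $\kk=\RR$, it is infinitely transitive on every connected component of $Y'(\RR)$.
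\end{proposition}

\begin{proof}
Let $y\in Y(\kk)$, and let $\partial_1,\ldots,\partial_n$ be LNDs that give a basis of $T_yY$. The map $t\mapsto\exp(t_1\partial_1)\cdots\exp(t_n\partial_n)\,y$ is \'etale at $0$. Hence $Y(\kk)$ is a single $\SAut(Y)$-orbit in the first case. In the second case the orbits are open and connected, so they are the components of $Y(\RR)$.

Let $O$ be an orbit, and fix distinct points $z_1,\ldots,z_m\in O$. Consider distinct points $(y_i,s_i)\in O\times\kk$, $i=1,\ldots,m$. A shear $s\mapsto s+a(y)$ with $a\in\kk[Y]$ makes the $s_i$ distinct. The automorphisms $\exp(p(s)\partial)$, where the polynomial $p$ vanishes at all the $s_i$ but one, then move each $y_i$ separately to $z_i$. Another shear brings the tuple to $(z_1,0),\ldots,(z_m,0)$.
\end{proof}

\begin{definition}
A \emph{ruling} of a field $\Omega\supseteq\kk$ is a presentation $\Omega=F(t)$, where $F\supseteq\kk$ and $t$ is transcendental over $F$. Its \emph{derivation} is the $F$-derivation $\partial/\partial t$. A \emph{stable ruling} of $K=\kk(X)$ is a ruling of a finitely generated purely transcendental extension of $K$. Given finitely many stable rulings, let $\Omega$ be the free compositum of their fields over $K$. We call the family \emph{spanning} if the restrictions of their derivations to $K$ span the $\Omega$-vector space $\Der_\kk(K,\Omega)$.
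\end{definition}

The next criterion is a version of~\cite[Theorems 2.1 and 2.2]{BKK}. Step 2 of the proof is close to the lifting of cylinders to torsors in~\cite{APS}. Step 3 uses Jouanolou's device~\cite{Jo} and Danielewski's fiber product trick.

\begin{proposition}\label{criterion}
If $K=\kk(X)$ has a spanning family of stable rulings, then $X$ is birationally stably flexible.
\end{proposition}

\begin{proof}
{\sl Step} 1. The compositum $\Omega$ is purely transcendental over $K$ and over the field of each of the given rulings. So each of them extends to a ruling of $\Omega$. Their derivations, together with the partial derivatives of $\Omega$ over $K$, span $\Der_\kk\Omega$. Replacing $K$ by $\Omega$, we may assume that $K=F_i(t_i)$ for $i=1,\ldots,r$, and that the derivations of these rulings span $\Der_\kk K$.

{\sl Step} 2. Choose finitely generated $\kk$-algebras $A_i$ with fraction fields $F_i$. Two birational affine varieties share an open subset which is principal in both. By induction there are nonzero $g_i\in A_i[t_i]$ such that $A=A_i[t_i,g_i^{-1}]$ does not depend on $i$. Take new variables $T_1,\ldots,T_r$, and put
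$$
\tau_i=T_i/g_i,\qquad h_i=\prod_{j\ne i}T_j,\qquad B_i=A_i[T_j^{\pm1}: j\ne i][t_i,\tau_i].
$$
Let $B\subseteq K(T_1,\ldots,T_r)$ be generated by the $T_j$ and the elements $h_j^Ma$, where $j=1,\ldots,r$ and $a$ runs over a finite generating set of $A_j[t_j,\tau_j]$.

For large $M$ we have $B\subseteq B_i$ for every $i$. Indeed, $T_i=g_i\tau_i\in B_i$, and for $j\neq i$ we have $h_j\in g_iB_i$ and
$$
A_j[t_j,\tau_j]\subseteq A[T_j]\subseteq B_i[g_i^{-1}].
$$
It follows that $B[h_i^{-1}]=B_i$. The LNDs $\partial/\partial t_i$ and $\partial/\partial\tau_i$ of $B_i$ kill $h_i$. After multiplication by a power of $h_i$ they become LNDs of $B$. The first restricts on $K$ to the derivation of the $i$th ruling. The second kills $K$ and equals $g_i\,\partial/\partial T_i$. So the LNDs of $B$ span $\Der_\kk K(T_1,\ldots,T_r)$.

{\sl Step} 3. Let $O\subseteq\Spec B$ be the set of smooth points at which the LNDs of $B$ generate the tangent sheaf. It is open, non-empty, and stable under all automorphisms. Hence the radical ideal $I$ of its complement is stable under all LNDs. Choose LNDs $\delta_1,\ldots,\delta_s$ that generate the tangent sheaf of $O$.

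For a finite-dimensional subspace $V\subseteq I$ that generates $I$, consider the affine variety
$$
J_V=\{(x,\varphi)\in\Spec B\times V \mid \varphi(x)=1\}.
$$
It is a torsor over $O$ under the kernel of the surjection $V\otimes\mathcal O_O\to\mathcal O_O$. In particular, it is smooth and stably birational to $X$. Let $W$ be another such subspace. Over the affine variety $J_V$ the torsor $J_V\times_OJ_W$ is trivial, and the surjection $W\otimes\mathcal O\to\mathcal O$ splits. The same holds with $V$ and $W$ interchanged. This gives isomorphisms over $O$
\begin{equation}\label{dan}
J_V\times\AA^{\dim W}\cong (J_V\times_OJ_W)\times\AA^1\cong J_W\times\AA^{\dim V}.
\end{equation}

Fix $V$. For each $l$ there is a finite-dimensional $\delta_l$-stable subspace $W$ with $V\subseteq W\subseteq I$, and the $\Ga$-action of $\delta_l$ lifts to $J_W$. By~\eqref{dan}, for large $m$ all the $\delta_l$ lift to LNDs on $Y=J_V\times\AA^m$. In a basis $(\varphi_a)$ of $V$ the variety $J_V$ has the equation $\sum\varphi_ay_a=1$. The LNDs $\varphi_a\,\partial/\partial y_b-\varphi_b\,\partial/\partial y_a$ and the translations of $\AA^m$ generate the relative tangent sheaf of $Y\to O$. Thus $Y$ is flexible.
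\end{proof}

\subsection{A correspondence on the line}
We use the following facts on quadratic forms, see~\cite[Chapters IX and X]{Lam}. As usual, $W(F)$ is the Witt ring, and $F(q)$ is the function field of the projective quadric $q=0$, where $\dim q\ge3$.

\begin{itemize}
\item[(Q1)] A Pfister form $\rho$ satisfies $c\rho\cong\rho$ for each of its nonzero values $c$. An isotropic Pfister form is hyperbolic.
\item[(Q2)] Let $\rho$ and $\gamma=\langle1\rangle\perp\gamma'$ be Pfister forms, and let $c\ne0$ be a value of $\rho\otimes\gamma'$. Then $\rho\otimes\gamma\cong\rho\otimes\langle1,c\rangle\otimes\gamma_1$ for some Pfister form $\gamma_1$.
\item[(Q3)] For a monic irreducible $p\in F[u]$, let $\res_p\colon W(F(u))\to W(F[u]/(p))$ be the second residue with respect to the uniformizer $p$. It is $W(F)$-linear. A class killed by all the $\res_p$ comes from $W(F)$ (Milnor).
\item[(Q4)] If $\varphi$ is anisotropic and becomes hyperbolic over $F(q)$, and if both forms represent $1$, then $q$ is a subform of $\varphi$.
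\end{itemize}

A smooth quadric with a rational point is rational. So two quadrics that have points over the same field extensions are stably birational. By (Q1) this applies to the quadrics of $\rho\perp\langle-f\rangle$ and $\rho\otimes\langle1,-f\rangle$, for a Pfister form $\rho$ of dimension at least $2$.

Let $F\supseteq\kk$ be a field, and let $P\in F[T]$ be square-free of degree $r\ge1$. Put $L=F[T]/(P)$, and let $\theta\in L$ be the class of $T$. Let $\rho$ be a quadratic form on an $F$-vector space $V$. We define $Z$ to be the $F$-scheme of quadruples
$$
(u,u',v,w)\in\AA^1\times\AA^1\times V\times(V\otimes_FL)
$$
such that
\begin{equation}\label{Z}
(u-\theta)\,\rho(w)=(u'-\theta)\,\rho(v),\qquad P(u)P(u')\rho(v)\ne0 .
\end{equation}
The equation takes values in $L$, so it amounts to $r$ equations over $F$.

\begin{lemma}\label{corr}
Suppose that $\dim V\ge\max(r,2)$. Then $Z$ is a variety, the functions $u,u'$ are algebraically independent over $F$, and $F(Z)$ is purely transcendental both over $F(u)$ and over $F(u')$.
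\end{lemma}

\begin{proof}
Over an algebraic closure of $F$, let $\theta_1,\ldots,\theta_r$ be the roots of $P$. Then $w$ is a tuple of vectors $w_1,\ldots,w_r$, and the equations read
$$
\rho(w_j)=\rho(v)\,\frac{u'-\theta_j}{u-\theta_j},\qquad j=1,\ldots,r .
$$
So $Z$ is smooth and surjective over a dense open subset of the space of triples $(u,u',v)$, and its geometric fibers are products of irreducible affine quadrics. This proves the first two assertions.

The involution
$$
(u,u',v,w)\longmapsto\bigl(u',\,u,\,v/\rho(v),\,w/\rho(w)\bigr)
$$
preserves $Z$. Hence it suffices to treat $F(u)$. On the locus $\rho(v)\ne0$ we may use the coordinates $u$, $v$, $z=w-v$ and $s=(u'-u)\rho(v)$. If $\beta$ is the polar form of $\rho$, the equation in~\eqref{Z} becomes
\begin{equation}\label{linear}
\beta(v,z)=\frac{s}{u-\theta}-\rho(z).
\end{equation}
This is linear in $v$. The map $V\to L$, $v\mapsto\beta(v,z)$, is onto when the vectors $z_j=w_j-v$ are linearly independent. This condition defines a non-empty open subset of $Z$: we can choose the $w_j$ one at a time, because $r\le\dim V$ and a quadric $\rho=c\neq0$ lies in no affine hyperplane. By~\eqref{linear} this subset is open in a bundle of affine spaces over an open subset of the space of triples $(u,s,z)$. So $F(Z)$ is purely transcendental over $F(u)$.
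\end{proof}

\begin{definition}\label{adm}
A quadratic form $q$ over $F(u)$ is \emph{admissible} for this ruling if there are a Pfister form $\rho$ over $F$ with $\dim\rho\geq 2$, and a square-free $P\in F[u]$ with $1\le\deg P\le\dim\rho$, such that
$$
\res_p q=0\quad\text{for }p\nmid P,\qquad \res_pq\in\rho\cdot W(F[u]/(p))\quad\text{for }p\mid P.
$$
\end{definition}

\begin{lemma}\label{isom}
Let $q=q(u)$ be admissible, and let $Z$ be defined by $\rho$ and $P$. Then $q(u)\cong q(u')$ over $F(Z)$.
\end{lemma}

\begin{proof}
Let $p$ be a monic irreducible factor of $P$, and let $L_p=F(\theta_p)$ be the corresponding factor of $L$. For $c\in L_p^*$ consider the bilinear form
$$
b_c(x,y)=\Tr_{L_p/F}\bigl(c\,(u-\theta_p)\,xy\bigr)
$$
on the free $F[u]$-module $L_p[u]$. Its determinant is $p$, up to a nonzero constant. So its residues vanish away from $p$.

Put $\varepsilon=p(u)/(u-\theta_p)\in L_p[u]$. Then $b_c(\varepsilon,y)=p\Tr(cy)$ for all $y$. The polynomial $\Tr(c\varepsilon)\in F[u]$ takes the value $c\,p'(\theta_p)\ne0$ at $u=\theta_p$. Therefore, over the local ring of $p$, the vector $\varepsilon$ spans an orthogonal summand, and $b_c(\varepsilon,\varepsilon)$ has valuation $1$. Comparing determinants, we see that the complement is unimodular. Hence
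$$
\res_pb_c=\langle c\,p'(\theta_p)\rangle .
$$
These classes generate the group $W(L_p)$. By admissibility and (Q3), the class of $q$ in $W(F(u))$ is thus the sum of a class from $W(F)$ and of classes $\rho\otimes b_c$, for various $p\mid P$ and $c\in L_p^*$.

Let $E=F(Z)$. Over $E$, the form $\rho\otimes b_c$ is the trace of the form $c(u-\theta_p)\rho$ over the field $L_p\otimes_FE$. By~\eqref{Z}, the element $(u'-\theta_p)/(u-\theta_p)$ is a ratio of two nonzero values of $\rho$ in this field. So $c(u-\theta_p)\rho\cong c(u'-\theta_p)\rho$ by (Q1). It follows that $q(u)$ and $q(u')$ have the same class in $W(E)$. Since they have the same dimension, they are isometric.
\end{proof}

\begin{proposition}\label{move}
Let $q$ be an admissible form over $K=F(u)$, with $\dim q\ge3$. Then $K(q)$ has a stable ruling whose derivation kills $F$ and does not kill $u$. The same holds for every field stably isomorphic to $K(q)$ over $K$.
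\end{proposition}

\begin{proof}
Put $E=F(Z)$, $K'=F(u')$ and $q'=q(u')$. By Lemma~\ref{corr} the field $E(q)$ is purely transcendental over $K(q)$, and $E=K'(t_1,\ldots,t_m)$ with independent variables $t_j$. By Lemma~\ref{isom},
$$
E(q)\cong E(q')=K'(q')(t_1,\ldots,t_m)
$$
as extensions of $E$. So each $\partial/\partial t_j$ is the derivation of a stable ruling of $K(q)$, and it kills $F$. Since $u\notin K'$, one of them does not kill $u$. The last assertion follows by adjoining further variables.
\end{proof}

\begin{lemma}\label{vertical}
Let $Q$ be a smooth quadric of positive dimension over $K$. There are stable rulings of $K(Q)$, all on one field $\Omega$, whose derivations kill $K$ and span $\Der_K(K(Q),\Omega)$.
\end{lemma}

\begin{proof}
The field $\Omega=K(Q\times Q)$ is purely transcendental over the function field of each factor. Identify $K(Q)$ with the first one, and take the partial derivatives of $\Omega$ over the second.
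\end{proof}

\begin{corollary}\label{bundle}
Let $K=\kk(Y)$ have rulings $K=F_i(u_i)$ whose derivations span $\Der_\kk K$. Let $q$ be a form over $K$ with $\dim q\ge3$, which is admissible for each of them. Then a variety with function field $K(q)$ is birationally stably flexible.
\end{corollary}

\begin{proof}
For each $i$, Proposition~\ref{move} gives a stable ruling of $K(q)$ whose derivation restricts on $K$ to a nonzero multiple of $\partial/\partial u_i$. Together with the stable rulings of Lemma~\ref{vertical}, these form a spanning family. Now apply Proposition~\ref{criterion}.
\end{proof}

\subsection{Suspensions}

\begin{proof}[Proof of Theorem~\ref{susp}]
Replacing $Y$ by a stably birational variety, we may assume that it is smooth, affine and flexible. Every nonzero LND has a local slice, so it is proportional to the derivation of a ruling. Hence $K=\kk(Y)$ has finitely many rulings $K=F_i(u_i)$ whose derivations span $\Der_\kk K$. For $Y=\AA^n$ we take the coordinate rulings.

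Let $P_i\in F_i[u_i]$ be the product of the monic irreducible polynomials at which $f$ has a zero or a pole. If there are none, put $P_i=u_i$. Let $d\ge2$ bound the degrees of the $P_i$. When $\dim\pi\ge d$, the form $\pi\otimes\langle1,-f\rangle$ is admissible for each ruling, with $\rho=\pi$. By Corollary~\ref{bundle} its quadric bundle is birationally stably flexible. The suspension is birational to the quadric bundle of $\pi\perp\langle-f\rangle$, and the two bundles are stably birational.
\end{proof}

\begin{example}\label{squares}
Let $f\in\kk[x_1,\ldots,x_n]$ be nonzero, of degree at most $d\ge1$ in each variable. Then the hypersurface
$$
w_1^2+\ldots+w_N^2=f(x_1,\ldots,x_n)
$$is birationally stably flexible for every $N\ge2d$. Indeed, keep on the left the largest possible number of squares that is a power of $2$, and move the others to the right. Over $\RR$ the real locus may be smooth and compact with any number of components. If there are at least two, the hypersurface is not stably rational over $\RR$.
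\end{example}

\begin{example}\label{sch}
Let $n\ge3$, and write $\pf{x_1,\ldots,x_n}=\langle1\rangle\perp\pi'$. Consider the quadric bundle of $q=\langle g\rangle\perp\pi'$, where $g\ne0$ is a polynomial of degree at most $2^{n-2}$ in each variable. For suitable $g$, bundles of this shape carry the unramified classes of~\cite{Sch}. We claim that they are birationally stably flexible.

Fix $i$, and choose $j\ne i$. The form $\pi'$ has the summand $-x_j\rho$, where $\rho$ is the $(n-2)$-fold Pfister form in the remaining variables. So the equation $g+\pi'(w)=0$ can be written as $\rho(w')=f$. Here $f$ is a polynomial of degree at most $\dim\rho$ in $x_i$, over the field $F$ generated by the $x_l$, $l\ne i$, and by the coordinates of $w$ outside $w'$. Proposition~\ref{move}, applied to $\rho\otimes\langle1,-f\rangle$, gives a stable ruling that kills the $x_l$, $l\neq i$, and does not kill $x_i$. Lemma~\ref{vertical} and Proposition~\ref{criterion} finish the proof.
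\end{example}

\section{Pfister bundles of maximal length}

In this section $\kk$ is algebraically closed. Part 2 of Theorem~\ref{main} reads as follows.

\begin{theorem}\label{top}
Let $n\ge2$, and let $a_1,\ldots,a_n\in\kk[x_1,\ldots,x_n]$ be nonzero polynomials with
$$
\deg_{x_i}(a_1\cdots a_n)\le2^{(n-1)/2},\qquad i=1,\ldots,n .
$$
Let $X$ be the Pfister bundle of $\pf{a_1,\ldots,a_n}$. Then, for some $m$, the product $X\times\AA^m$ is birational to a smooth flexible affine variety on which the special automorphism group acts infinitely transitively. In particular, $X$ is unirational.
\end{theorem}

Every slot may now depend on every variable, so the form has no evident constant factor. We shall find such a factor in its residues. We use the Tsen--Lang theorem~\cite{La}: over a field of transcendence degree $m$ over $\kk$, a system of $s$ homogeneous quadratic equations in more than $2^ms$ variables has a nontrivial solution. Using it to find common slots of Pfister forms is a standard device. Here we need slots that are defined over a subfield.

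\begin{lemma}\label{link}
Let $F$ have transcendence degree $m\ge1$ over $\kk$. Let $L_1,\ldots,L_s$, $s\ge 1$, be finite extensions of $F$, and put $r=\sum_j[L_j:F]$. Let $\pi_j$ be an anisotropic $m$-fold Pfister form over $L_j$. If $r^2\le2^m$, there is a Pfister form $\rho$ over $F$, with $\dim\rho\ge\max(r,2)$, such that $\pi_j\cong\rho\otimes\gamma_j$ for some Pfister forms $\gamma_j$ over $L_j$.
\end{lemma}

\begin{proof}
Start with $\rho=\langle1\rangle$. It suffices to show that a common factor $\rho$ can be replaced by one of twice the dimension as long as $\dim\rho<\max(r,2)$. In that case we have
\begin{equation}\label{count}
r\dim\rho<2^m .
\end{equation}
Write $\gamma_j=\langle1\rangle\perp\gamma_j'$ and $\sigma_j=\rho\otimes\gamma'_j$. Together the $\sigma_j$ define a quadratic map $\sigma$ from an $F$-vector space of dimension $r(2^m-\dim\rho)$ to $L=\prod_jL_j$. The condition that $\sigma(w)$ lie in the diagonal $F\subseteq L$ consists of $r-1$ homogeneous quadratic equations over $F$. By~\eqref{count},
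$$
r(2^m-\dim\rho)>2^m(r-1).
$$
So there is $w\ne0$ with $c=\sigma(w)\in F$. The forms $\sigma_j$ are anisotropic, hence $c\ne0$. Thus $c$ is a nonzero value of every $\sigma_j$. By (Q2), the form $\rho\otimes\langle1,c\rangle$ is again a common factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Put $\pi=\pf{a_1,\ldots,a_n}$. Fix $i$, and put $u=x_i$ and $F=\kk(x_j:j\ne i)$. We claim that $\pi$ is admissible over $F(u)$.

Let $p\in F[u]$ be monic and irreducible. Slots may be multiplied by squares, and $\pf{a,b}\cong\pf{-ab,b}$. So we can write $\pi\cong\pf{b_1,\ldots,b_n}$, where $b_1,\ldots,b_{n-1}$ are units at $p$ and $b_n$ has valuation $0$ or $1$. Hence $\res_p\pi$ is either zero or a scalar multiple of an anisotropic $(n-1)$-fold Pfister form over $F[u]/(p)$.

Let $P$ be the product of those $p$ for which $\res_p\pi\ne0$. If there are none, Definition~\ref{adm} holds with $P=u$ and $\rho=\langle1,-1\rangle$. Otherwise $P$ divides $a_1\cdots a_n$ in $F[u]$, so $(\deg P)^2\le2^{n-1}$. Then Lemma~\ref{link}, with $m=n-1$, provides the required form $\rho$. The claim is proved.

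By Corollary~\ref{bundle} the variety $X$ is birationally stably flexible. Proposition~\ref{trans} gives infinite transitivity. The \'etale map in its proof shows that the model, and hence $X$, is unirational.
\end{proof}

\begin{remark}
The theorem holds as well for the quadric bundle of any subform of $\pi$ of dimension greater than $2^{n-1}$. Such a subform is isotropic over the same fields as $\pi$, so the two bundles are stably birational.
\end{remark}

The theorem would be immediate if these bundles were stably rational. We show that they need not be, by the method of~\cite{CTO}. Coefficients that are squares along the coordinate divisors were used in a similar way in~\cite{Sch}.

Let $\kk=\CC$, $n\ge2$ and $e\ge1$, and let $\tau\in\CC$ be transcendental. Denote the variables by $x_1,\ldots,x_{n-1},y$, and put
$$
G=\prod_{i=1}^{n-1}(1+x_i^e),\qquad b_j=G^2(y-j\tau)^2+x_1\cdots x_{n-1}\,y\quad(j=1,2).
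$$

\begin{proposition}\label{irr}
The Pfister bundle of $\pi=\pf{x_1,\ldots,x_{n-1},b_1b_2}$ is not stably rational. It satisfies the hypothesis of Theorem~\ref{top} whenever $4e+1\le2^{(n-1)/2}$, for instance when $e=1$ and $n\ge6$.
\end{proposition}

\begin{proof}
The second assertion is clear. Let $K=\CC(x_1,\ldots,x_{n-1},y)$. Put $\rho=\pf{x_1,\ldots,x_{n-1}}$ and $\pi_j=\rho\otimes\langle1,-b_j\rangle$.

{\sl Step} 1. \emph{The forms $\pi_j$ are anisotropic over $K$.} Choose a valuation of $\CC$ that is trivial on $\QQ$ and positive on $\tau$, and take its Gauss extension to $K$. The reduction of $b_j$ is $y(G^2y+x_1\cdots x_{n-1})$, which has a simple zero along $y=0$. Since $\rho$ is anisotropic when the $x_i$ are independent variables, the reduction of $\pi_j$ is anisotropic. Hence so is $\pi_j$.

{\sl Step} 2. \emph{Over $K(\pi)$ the forms $\pi_1$ and $\pi_2$ are isometric and anisotropic.} The form $\pi$ is hyperbolic over this field. So $b_1\rho\cong b_2\rho$ there, and $\pi_1\cong\pi_2$. If $\pi_1$ became isotropic, then (Q1) and (Q4) would give $\pi\cong\pi_1$ over $K$. By Witt cancellation we would get $b_2\rho\cong\rho$, so that $\pi_2$ would be hyperbolic over $K$. This contradicts Step~1.

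{\sl Step} 3. \emph{Let $\nu$ be a discrete valuation, trivial on $\CC$, of a field containing $K$. Then one of $\pi_1,\pi_2$ has zero second residue at $\nu$.} Let $S$ be the set of indices with $\nu(x_i)=0$. Suppose that the residues $\bar x_i$, $i\in S$, are algebraically dependent over $\CC$. Then the Pfister form with these slots is isotropic, by the Tsen--Lang theorem. So $\rho$ is hyperbolic over the completion, and we are done.

Suppose now that they are independent. Then $\nu(1+x_i^e)=\min(0,e\nu(x_i))$ for all $i$. Hence $\xi=x_1\cdots x_{n-1}/G^2$ satisfies $\nu(\xi)\ge0$, with equality exactly when all the $x_i$ are units. We have
$$
b_j=G^2\bigl((y-j\tau)^2+\xi y\bigr).
$$
For at least one $j$ we have $\nu(y/(y-j\tau)^2)\ge0$, and this valuation is positive if $\nu(y)<0$. So, if $\nu(\xi)>0$ or $\nu(y)<0$, this $b_j$ is a square in the completion, and $\pi_j$ is hyperbolic there.

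There remains the case where all the $x_i$ are units and $\nu(y)\ge0$. If neither $b_1$ nor $b_2$ were a unit, we would get $\bar y=3\tau/2$ and $\bar\xi=-\tau/6$. This contradicts the independence of the $\bar x_i$. So all the slots of one of the $\pi_j$ are units.

{\sl Step} 4. Suppose that a purely transcendental extension $\Omega$ of $K(\pi)$ is purely transcendental over $\CC$. By Steps 2 and 3, the form $\pi_1$ is anisotropic over $\Omega$ and has zero second residue at every discrete valuation of $\Omega$ trivial on $\CC$. Applying (Q3) one variable at a time, we see that its class comes from $W(\CC)$. As its dimension is even, it is hyperbolic, a contradiction.
\end{proof}

\section{Real quadric bundles}

We turn to part 3 of Theorem~\ref{main}. The hypersurfaces in question become rational over $\CC$, but their real loci can be disconnected.

\begin{theorem}\label{real}
Let $n,d\ge1$, put $r=\binom{n+d}{d}$, and let $\ell\ge2d$ be a power of $2$. Let $X\subseteq\PP^n\times\PP^N$ be a real hypersurface of bidegree $(d,2)$ with smooth generic fiber over $\PP^n$. If $N\ge\ell(r+1)^2$, then $X$ is birationally stably flexible over $\RR$.
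\end{theorem}

Here a constant Pfister form is supplied by the next lemma. The argument is a known one; it appears for Hermitian forms in~\cite{KLV}. We recall Tverberg's theorem~\cite{Tv}: any family of $(\ell-1)(r+1)+1$ points of $\RR^r$ can be divided into $\ell$ parts whose convex hulls have a common point.

\begin{lemma}\label{tverberg}
Let $q_1,\ldots,q_r$ be quadratic forms on $\RR^{N+1}$, possibly degenerate, where $N\ge\ell(r+1)^2$. Then there are linearly independent vectors $\varepsilon_1,\ldots,\varepsilon_\ell$ and real numbers $c_1,\ldots,c_r$ such that
$$
q_\alpha(z_1\varepsilon_1+\ldots+z_\ell\varepsilon_\ell)=c_\alpha(z_1^2+\ldots+z_\ell^2),\qquad\alpha=1,\ldots,r.
$$
\end{lemma}

\begin{proof}
Put $M=(\ell-1)(r+1)+1$. Choose orthonormal vectors $e_1,\ldots,e_M$ that are pairwise orthogonal for every $q_\alpha$. This is possible because each new vector has to satisfy at most $(r+1)(M-1)\le N$ linear conditions. Apply Tverberg's theorem to the points $(q_1(e_j),\ldots,q_r(e_j))$. We get a partition $I_1,\ldots,I_\ell$ of the indices and a point $c\in\RR^r$. For each $i$, write $c$ as a convex combination of the points in the part $I_i$, with coefficients $\lambda_j$, $j\in I_i$. The vectors $\varepsilon_i=\sum_{j\in I_i}\sqrt{\lambda_j}\,e_j$ have the required property.
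\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Write the equation of $X$ as $\sum_\alpha x^\alpha q_\alpha=0$, where $x^\alpha$ runs over the $r$ monomials of degree $d$. Complete the vectors of Lemma~\ref{tverberg} to a basis, with coordinates $z_1,\ldots,z_\ell,y_0,\ldots,y_{N-\ell}$. The equation becomes
$$
c(x)\sum_{i=1}^\ell z_i^2+2\sum_{i=1}^\ell l_i(x,y)\,z_i+g(x,y)=0,
$$
where $c$, $l_i$ and $g$ have bidegrees $(d,0)$, $(d,1)$ and $(d,2)$.

If $c=0$, the generic fiber has a rational point, and $X$ is rational. Otherwise set $x_0=y_0=1$ and $w_i=cz_i+l_i$. Then $X$ is birational to the hypersurface
$$
w_1^2+\ldots+w_\ell^2=f,\qquad f=l_1^2+\ldots+l_\ell^2-cg .
$$
The polynomial $f$ is nonzero because the generic fiber is smooth. It has degree at most $2d\le\ell$ in each variable. The left-hand side is the Pfister form $\pf{-1,\ldots,-1}$, so Theorem~\ref{susp} applies.
\end{proof}

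This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg: Flexible varieties and automorphism groups. Duke Math.\ J.\ 162 (2013), 767--823.

\bibitem{AKZ} I.~Arzhantsev, K.~Kuyumzhiyan, and M.~Zaidenberg: Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity. Sb.\ Math.\ 203 (2012), 923--949.

\bibitem{APS} I.~Arzhantsev, A.~Perepechko, and H.~S\"u\ss: Infinite transitivity on universal torsors. J.\ London Math.\ Soc.\ 89 (2014), 762--778.

\bibitem{BKK} F.~Bogomolov, I.~Karzhemanov, and K.~Kuyumzhiyan: Unirationality and existence of infinitely transitive models. In: Birational Geometry, Rational Curves, and Arithmetic, Springer, 2013, 77--92.

\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren: Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford. Invent.\ Math.\ 97 (1989), 141--158.

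\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc: La descente sur les vari\'et\'es rationnelles, II. Duke Math.\ J.\ 54 (1987), 375--492.

\bibitem{DJR} J.~Diller, L.~Ji, and E.~Riedl: Nonexistence of degree two rational multisections of conic bundles over the plane. arXiv:2609.00185.

\bibitem{DKZ} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg: Algebraic ellipticity of quartic double spaces. arXiv:2610.07260.

\bibitem{Jo} J.-P.~Jouanolou: Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique. In: Lecture Notes in Math.\ 341, Springer, 1973, 293--316.

\bibitem{KZ} S.~Kaliman and M.~Zaidenberg: Affine modifications and affine hypersurfaces with a very transitive automorphism group. Transform.\ Groups 4 (1999), 53--95.

\bibitem{KLV} E.~Knill, R.~Laflamme, and L.~Viola: Theory of quantum error correction for general noise. Phys.\ Rev.\ Lett.\ 84 (2000), 2525--2528.

\bibitem{KuMi} Y.~Kusakabe and T.~Miyazaki: Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties. arXiv:2610.32384.

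\bibitem{KM} K.~Kuyumzhiyan and F.~Mangolte: Infinitely transitive actions on real affine suspensions. J.\ Pure Appl.\ Algebra 216 (2012), 2106--2112.

\bibitem{Lam} T.\,Y.~Lam: Introduction to Quadratic Forms over Fields. Graduate Studies in Math.\ 67, Amer.\ Math.\ Soc., 2005.

\bibitem{La} S.~Lang: On quasi algebraic closure. Ann.\ of Math.\ 55 (1952), 373--390.

\bibitem{Sch} S.~Schreieder: Stably irrational hypersurfaces of small slopes. J.\ Amer.\ Math.\ Soc.\ 32 (2019), 1171--1199.

\bibitem{Tv} H.~Tverberg: A generalization of Radon's theorem. J.\ London Math.\ Soc.\ 41 (1966), 123--128.

\bibitem{Za} M.~Zaidenberg: Algebraic Gromov ellipticity: a brief survey. arXiv:2409.04776.

\end{thebibliography}
\end{document}
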